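\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\rm THEOREM}[subsection]
\newtheorem{proposition}[theorem]{\rm PROPOSITION}
\newtheorem{corollary}[theorem]{\rm COROLLARY}
\newtheorem{lemma}[theorem]{\rm LEMMA}
\newtheorem{definition}{\rm DEFINITION}[subsection]
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\square$\par\medskip}
\numberwithin{equation}{subsection}
\def\kk{\Bbbk}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\ad{{\rm ad}}
\def\gr{{\rm gr}\,}
\def\Tr{{\rm Tr}}
\def\Hom{{\rm Hom}}

\title{Cross products and Hopf algebras of dimension 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic zero.
The non-semisimple Hopf algebras over $\kk$ are classified in dimension $24$,
the smallest dimension in which their classification was open.
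There are exactly $45$ of them. Of these, $43$ are cross products of an
exterior algebra with a semisimple Hopf algebra, liftings of such cross
products, or duals of liftings. The other two are dual to each other and have
neither the Chevalley property nor its dual.
It follows that $32$ is the least dimension in which there are infinitely many
Hopf algebras. For every odd prime $p$ we also show that exactly one Hopf
algebra of dimension $8p$ has a group-like element of order $p$ and neither of
the two properties.
\end{abstract}

\section{Introduction}

Cross products entered the structure theory of Hopf algebras with the work of
Radford \cite{R1}. In the form given to his theorem by Majid \cite{Majid}, a
Hopf algebra which projects onto a Hopf subalgebra $A$ is a cross product
$R\rtimes A$, where $R$ is a braided group (a Hopf algebra) in the category of
crossed modules over $A$. Bespalov \cite{B} carried this theory over to
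braided categories. Andruskiewitsch and Schneider \cite{AS} made it a method
of classification. If the coradical $K$ of $H$ is a Hopf subalgebra, then the
associated graded Hopf algebra is a cross product $R\rtimes K$, and one
recovers $H$ as a lifting of it. In this case $H$ is said to have the
{\em dual Chevalley property}. It has the {\em Chevalley property} if the same
holds for $H^*$, that is, if the radical of $H$ is a Hopf ideal.

The difficulty in classifying all Hopf algebras of a given dimension lies with
those which have neither property. The problem goes back to Kaplansky. It has
been solved for several infinite families of dimensions, most recently for
products of two distinct primes \cite{ZLY}, and in every dimension below $32$
except $24$; see the survey of Beattie and Garc\'\i a \cite{BG}.
In dimension $24$ the pointed case is known (see \cite{G1,BG}). For the rest,
\cite{BG} left open three possibilities $(2,2)$, $(2,4)$, $(6,4)$ for the
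numbers of group-like elements of a Hopf algebra and of its dual.

In this paper we find all non-semisimple Hopf algebras of dimension $24$
(Theorem \ref{main}). There are $21$ cross products of an exterior algebra
with a semisimple Hopf algebra, $11$ non-trivial liftings of these, the $11$
duals of the liftings, and one exceptional pair $E_3$, $E_3^*$.
The semisimple Hopf algebras of this dimension are not enumerated here; there
are finitely many of them by \cite{St}. Since infinite families exist in
dimension $32$ \cite{G2}, this is the first dimension in which Kaplansky's
tenth conjecture fails.

The algebra $E_3$ belongs to a series $E_p$ of dimension $8p$, where $p$ is an
odd prime. We prove that $E_p$ is the only Hopf algebra of this dimension
which has a group-like element of order $p$ and neither Chevalley property
(Theorem \ref{8p}). For $p>3$ we do not treat the case where both $H$ and
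$H^*$ lack such an element. The series itself is not claimed to be new.
It has the shape of the finite quotients, considered by Liu \cite{Liu}, of the
Hopf algebras $D(m,d,\xi)$ of Wu, Liu and Ding \cite{WLD}. We construct it
directly, and our contribution is its uniqueness.

Our counting of injective comodules follows Etingof and Gelaki \cite{EG} and
Ng \cite{Ng}. Together with two arguments about the tensor square of a
two-dimensional comodule, it shows that in dimension $24$ the largest pointed
subcoalgebra is a direct summand, both in $H$ and in $H^*$. We then study the
crossed module of coinvariants of the resulting quotient of $H$. This leads
either to a semisimple Hopf subalgebra of index two or to a group-like element
of order three.

The sections are arranged as follows. Section 2 collects the known results we
use and some general lemmas. Hopf algebras of dimension $24$ with the dual
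Chevalley property are listed in Section 3. Section 4 deals with the algebras
$E_p$. In Section 5 we examine the injective hull of the trivial comodule, and
in Section 6 we finish the classification. The axioms for $E_p$ are checked in
the appendix.

\section{Preliminaries}

Hopf algebras and their (co)modules are finite-dimensional over an
algebraically closed field $\kk$ of characteristic zero, and (co)actions are
on the left. Our general reference is \cite{Mo}. We write
$\Delta(h)=h_1\otimes h_2$ and $\ad(h)v=h_1vS(h_2)$. The group of group-like
elements is $G(H)$, and $C_n$ is the cyclic group of order $n$.

\subsection{}\label{known}
The following facts are used without further reference.
\begin{itemize}
\item
If $K\subset H$ is a Hopf subalgebra, then every $K$-module with a compatible
$H$-coaction is free over $K$. In particular this holds for $H$ \cite{NZ}.
\item
$H$ is semisimple iff it is cosemisimple iff $S^2=\id$. In this case the
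character of the regular comodule is an integral \cite{LR1,LR2}, and the
category of crossed modules over $H$ is semisimple \cite{R2}.
\item
Let $\pi:H\to\overline H$ be a surjection of Hopf algebras. Then
$N=\{h\mid h_1\otimes\pi(h_2)=h\otimes1\}$ is an $\ad$-stable left coideal
subalgebra, and $H$ is free over $N$ of rank $\dim\overline H$ \cite{Sch}.
\item
$H$ has no non-zero primitive elements, so the trivial comodule has no
self-extensions. A non-semisimple pointed Hopf algebra contains a group-like
$g$ and an element $x\ne0$ with $\Delta(x)=x\otimes1+g\otimes x$ and
$gx=qxg$, $q\neq1$. The square of the order of $q$ divides its dimension
(see \cite{AN}). If this dimension divides $8p$, $p$ an odd prime, then
$q=-1$, the order of $g$ is even, and the dimension is divisible by $4$.
\item
The semisimple Hopf algebras of dimension $6$ are $\kk C_6$, $\kk S_3$ and
$\kk^{S_3}$ \cite{Mas}. Those of dimension at most $4$ are group algebras.
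\end{itemize}

\subsection{}\label{crossed}
A {\em crossed module} over $A$ is a module and comodule such that
\begin{equation}\label{yd}
a_1v_{-1}\otimes a_2\cdot v_0=(a_1\cdot v)_{-1}a_2\otimes(a_1\cdot v)_0 .
\end{equation}
An $\ad$-stable left coideal of $A$ is an example. A one-dimensional crossed
module $\kk_{g,\chi}$ is given by $g\in G(A)$ and $\chi\in G(A^*)$ with
$\chi(a_2)a_1g=\chi(a_1)ga_2$ for all $a$.

Let $A\subset H$ be a Hopf subalgebra containing the coradical. The wedge
powers of $A$ form a Hopf algebra filtration of $H$, and $\gr H=R\rtimes A$
for a connected graded braided group $R$ in crossed modules over $A$
\cite{AS,AC}. The top component of $R$ is one-dimensional. Indeed, the top
component of $\gr H$ is a free $A$-module of that rank, and its
$A$-invariants are integrals of $\gr H$.

If $A=\kk G$ with $G$ abelian, then $R$ is the Nichols algebra of its
component $V$ of degree one \cite{An}. A finite-dimensional Nichols algebra
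over $G$ has a PBW basis whose generators include a basis of $V$, and the
height of each generator is the order of its self-braiding \cite{Kh}.
In particular,
\begin{equation}\label{primes}
\hbox{every prime which divides }\dim R\hbox{ divides }|G|.
\end{equation}

\begin{lemma}\label{index}
Let $A\subset H$ be a Hopf subalgebra of index $\ell\in\{2,3\}$ containing the
coradical. Then the lowest non-zero component of $R$ of positive degree is
$\kk_{g,\chi}$, where $\chi(g)$ has order $\ell$. In particular, $\ell$
divides $|G(A)|$.
\end{lemma}

\begin{proof}
Since $\dim R\le3$ and the top component is a line, the component in question
is a line too. It is spanned by a primitive element $x$. As $R$ is
finite-dimensional, $\chi(g)$ has order $m>1$ and $x$ generates the braided
subgroup $\kk[x]/(x^m)$. Its cross product with $A$ is a Hopf subalgebra of
$\gr H$, so $m$ divides $\ell$.
\end{proof}

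\subsection{}
For a simple $H$-comodule $L$ let $I(L)$ be its injective hull, and put
$d_L=\dim L$, $D_L=\dim I(L)$. One-dimensional comodules are identified with
group-like elements. Injective comodules are projective, and they stay
injective after tensoring with any comodule. The top of $I(L)$ is simple of
dimension $d_L$, and the projective cover of $L$ has dimension $D_L$
(see \cite{EO} and \cite[Lemma 1.1]{Ng}). We have
\begin{equation}\label{sum}
\dim H=\sum_L d_LD_L ,
\end{equation}
and $D_1\ge2$ unless $H$ is semisimple.

Put $r=|G(H)|$. The group $G(H)$ acts on simple comodules by
$L\mapsto g\otimes L$. The order $\sigma_L$ of the stabilizer of $L$ divides
$d_L^2$, because the coefficient coalgebra of $L$ is free over the stabilizer.
The {\em weight} of the orbit of $L$ is its contribution
$(r/\sigma_L)d_LD_L$ to (\ref{sum}). The orbit of $1$ has weight $rD_1$.

\begin{lemma}\label{count} {\rm (Cf. \cite{EG,Ng})}
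Every orbit has weight at least $rD_1$. If $L$ is a composition factor of
$I(1)$ and $d_L\ge2$, then
$$D_1\ge d_L+2,\qquad D_L\ge 2d_L+\sigma_L .$$
\end{lemma}

\begin{proof}
The injective comodule $I(L)\otimes L^*$ contains every $g$ which stabilizes
$L$. So it contains the direct sum of the corresponding $I(g)$, and
$d_LD_L\ge\sigma_LD_1$.

Let $L$ occur in $I(1)$, with $d_L\geq2$. The socle and the top of $I(1)$ are
one-dimensional, which gives the first inequality. The projective cover of $L$
has a non-zero map to $I(1)$. Hence it has the composition factor $1$, and so
every $g$ in the stabilizer of $L$ is a factor. Its top and socle are two
further factors, each of dimension $d_L$.
\end{proof}

\subsection{}
The largest pointed subcoalgebra of $H$ is a Hopf subalgebra. We call it the
{\em pointed part} of $H$.

\begin{lemma}\label{split}
Suppose that all composition factors of $I(1)$ are one-dimensional.
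Then $H=B\oplus B'$ as a coalgebra, where $B$ is the pointed part,
$\dim B=rD_1$, and $B'$ has no group-like elements. Moreover,
$BB'=B'B=B'$. If $H$ is not semisimple, neither is $B$.
\end{lemma}

\begin{proof}
The comodules $I(g)=g\otimes I(1)$ and their duals have only one-dimensional
factors. So there are no extensions, in either direction, between
one-dimensional comodules and other simple comodules. This gives the
decomposition, with $B=\bigoplus_gI(g)$. Tensoring with a $B$-comodule does
not change the dimensions of composition factors, whence $BB'=B'B=B'$.
\end{proof}

The next proof uses the regular character in the manner of \cite{LR1}.

\begin{lemma}\label{corad}
A semisimple Hopf subalgebra $K$ of index $2$ in a non-semisimple Hopf algebra
$H$ is the coradical of $H$.
\end{lemma}

\begin{proof}
Let $c_X\in H$ be the character of a comodule $X$. Put $e=c_H/\dim H$ and
$\Lambda=c_K/\dim K$. The comodules $X\otimes H$ and $H\otimes X$ are sums of
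$\dim X$ copies of $H$. Therefore $e^2=e$ and $e\Lambda=\Lambda e=e$.
Thus $He\subset H\Lambda$, and $\dim H\Lambda=2$ since $\Lambda$ is an
integral of $K$. If $\dim He=1$, then $e$ is an integral of $H$ with
$\eps(e)=1$, which is excluded. So $He=H\Lambda$ and $\Lambda=\Lambda e=e$.
Hence $c_H\in K$. But $c_H$ has a non-zero component in every simple
subcoalgebra of $H$.
\end{proof}

\section{Liftings of cross products.}

This section applies the lifting method \cite{AS,CDMM} to dimension $24$.

\subsection{}\label{liftings}
Let $K$ be a semisimple Hopf algebra and $V=\bigoplus_i\kk_{g_i,\chi_i}$ a
crossed module over $K$. Suppose that $\chi_j(g_i)=-1$ and that $g_ig_j$ is
central in $K$ for all $i,j$. Let $\lambda=(\lambda_{ij})$ be a symmetric
matrix with $\lambda_{ij}=0$ unless $\chi_i\chi_j=\eps$ and $g_ig_j\neq1$.

\begin{definition}
$A(K,V,\lambda)$ is the Hopf algebra generated by $K$ and elements $x_i$, with
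$\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ and relations
$$kx_i=\chi_i(k_1)x_ik_2\quad(k\in K),\qquad
x_ix_j+x_jx_i=\lambda_{ij}(1-g_ig_j).$$
\end{definition}

Its coradical is $K$, and its associated graded Hopf algebra is the cross
product $A(K,V,0)=\bigwedge V\rtimes K$ \cite{AS,CDMM}. The span of the $x_i$
is intrinsic: it is spanned by the elements $x$ such that
$\Delta(x)=x\otimes1+g\otimes x$ and $gx=-xg$ for some group-like $g$.
So two such Hopf algebras are isomorphic iff their data correspond under an
isomorphism of the coradicals and a compatible isomorphism of crossed modules.

\begin{proposition}\label{two} {\rm (Cf. \cite{CDMM})}
Let the coradical $K$ of $H$ be a Hopf subalgebra of index $2$, and let
$V=\kk_{g,\chi}$ be given by Lemma \ref{index}. If $g^2$ is central in $K$,
then $H\simeq A(K,V,\lambda)$ for some $\lambda$.
\end{proposition}

\begin{proof}
Choose a coalgebra projection $H\to K$ \cite[5.4.2]{Mo}, and lift a generator
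of $V$ to an element $x$ of its kernel. Since
$\Delta(H)\subset K\otimes H+H\otimes K$, we get
$\Delta(x)=x\otimes1+g\otimes x$. For $k\in K$,
$$\Delta(\ad(k)x)=\ad(k)x\otimes1+k_1gS(k_3)\otimes\ad(k_2)x .$$
Make $K$ a crossed module by left multiplication and the coaction
$k\mapsto k_1gS(k_3)\otimes k_2$. The morphism $\chi:K\to\kk_{g,\chi}$ splits.
So the central idempotent $e_\chi$ of $\chi$ has coaction $g\otimes e_\chi$.
Replacing $x$ by $\ad(e_\chi)x$, we may therefore assume that
$\ad(k)x=\chi(k)x$, that is, $kx=\chi(k_1)xk_2$.

Now $gx=-xg$, so $\Delta(x^2)=x^2\otimes1+g^2\otimes x^2$. The image of $x^2$
in $H/K$ is right coinvariant, hence lies in $V$. It is zero because
$g^2\neq g$. As $K$ is cosemisimple, $x^2$ is a multiple of $1-g^2$.
If $x^2\neq0$, the adjoint action of $K$ on it gives $\chi^2=\eps$.
Thus $A(K,V,\lambda)$ maps onto $H$, and the dimensions agree.
\end{proof}

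\subsection{}
The semisimple Hopf algebras of dimension $12$ are group algebras, their
duals, and two further algebras $A_\pm$ \cite{F}. Fix a transposition
$\tau\in S_3$. Then $A_\pm$ is generated by $\kk^{S_3}$ and a group-like
element $s$, which acts on $\kk^{S_3}$ through conjugation by $\tau$.
In $A_+$ we have $s^2=1$, and in $A_-$ we have $s^2={\rm sgn}$.
Let $D$ and $T$ be the dihedral and the dicyclic group of order $12$.

\begin{theorem}\label{chev}
Every non-semisimple Hopf algebra of dimension $24$ with the dual Chevalley
property is of the form $A(K,V,\lambda)$. The possible $K$ and the numbers of
isomorphism classes are as follows.
$$
\begin{array}{c|cccccccc|c}
K&\kk C_{12}&\kk(C_2\times C_6)&\kk D&\kk T&\kk^D&\kk^T&A_+&\kk C_6&{\rm total}\\
\hline
\dim V&1&1&1&1&1&1&1&2&\\
\lambda=0&6&3&1&1&1&1&1&7&21\\
\lambda\ne0&2&1&0&0&0&1&0&7&11
\end{array}
$$
Such an algebra has the Chevalley property iff $\lambda=0$.
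\end{theorem}

\begin{proof}
Let $K$ be the coradical and $\gr H=R\rtimes K$. The case $\dim K\le4$ is
excluded by (\ref{primes}), and $\dim K=8$ is excluded by Lemma \ref{index}.

\smallskip
{\it Let $\dim K=12$.} We list the crossed modules $\kk_{g,\chi}$ with
$\chi(g)=-1$ up to automorphisms of $K$. In each case $g^2$ is central, so
Proposition \ref{two} applies. A pair gives one Hopf algebra with $\lambda=0$.
It gives one more iff $\chi^2=\eps$ and $g^2\ne1$.

For a group algebra the condition on $g$ is that it be central.
For an abelian group we treat the $3$-part and the $2$-part of $(g,\chi)$
separately. The $3$-part has three classes: both entries trivial, only $g$
non-trivial, or only $\chi$ non-trivial. Over $C_4$ there are two classes,
with orders $(4,2)$ and $(2,4)$. Over $C_2\times C_2$ there is one class.
This gives the first two columns.

In $D$ and in $T$ the element $g$ is the central involution. There are two
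characters with $\chi(g)=-1$, exchanged by an automorphism. Their order is $2$
for $D$ and $4$ for $T$. The alternating group has trivial centre.
For the duals of group algebras the roles of $g$ and $\chi$ are exchanged.
This gives the next four columns.

A character $\chi$ of $A_\pm$ restricts on $\kk^{S_3}$ to evaluation at $1$ or
at $\tau$. In the first case the crossed module condition means
$g\in\{1,{\rm sgn}\}$, and then $\chi(g)=1$. In the second case it means
$g\in\{s,s\cdot{\rm sgn}\}$. For $A_-$ this gives $\chi(g)^2=-1$.
For $A_+$ there are two pairs with $\chi(g)=-1$. They are exchanged by
$s\mapsto s\cdot{\rm sgn}$, and $g^2=1$.

\smallskip
{\it Let $\dim K=6$.} Then $\dim R=4$, so the component $V$ of degree one has
dimension $1$ or $2$, and the dimension of its Nichols algebra divides $4$.
Crossed modules over $\kk^{S_3}$ and over $\kk S_3$ correspond to each other,
with the same dimensions of Nichols algebras. A crossed module over $\kk S_3$
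of dimension at most $2$ is supported on $C_3$. Its Nichols algebra is
therefore infinite-dimensional or has dimension a power of $3$.
So $K=\kk C_6$.

Since $C_6$ has no characters of order $4$, the PBW basis shows that
$\dim V=2$, $\chi_i(g_i)=-1$ and $\chi_1(g_2)\chi_2(g_1)=1$.
Write $C_6=\langle h\rangle\times\langle z\rangle$ with $h^2=z^3=1$.
Then $g_i=hz^{a_i}$, $\chi_i(h)=-1$ and $\chi_i(z)=\omega^{b_i}$, where
$\omega$ is a primitive cube root of unity. The conditions become
$$a_1b_1=a_2b_2=a_1b_2+a_2b_1=0\quad\hbox{in }\mathbb Z/3 .$$
Hence $a_1=a_2=0$ or $b_1=b_2=0$, and all $\chi_j(g_i)$ equal $-1$.
By the description of the liftings of quantum linear spaces \cite{AS},
$H$ is of the form $A(K,V,\lambda)$.

The pairs $(a_1,a_2)$ and $(b_1,b_2)$ are taken up to order and up to sign.
If the $b_i$ are not both zero, then $(b_1,b_2)$ is $(0,1)$, $(1,1)$ or
$(1,2)$, and $\lambda=0$. Otherwise there are four cases.
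\begin{itemize}
\item $(a_1,a_2)=(0,0)$: only $\lambda=0$ occurs.
\item $(a_1,a_2)=(0,1)$: $\lambda_{11}=0$, and $\lambda_{12}$, $\lambda_{22}$
are rescaled independently. This gives four classes.
\item $(a_1,a_2)=(1,1)$: $\lambda$ is classified by its rank. This gives three
classes.
\item $(a_1,a_2)=(1,2)$: $\lambda_{12}=0$, and $\lambda_{11}$, $\lambda_{22}$
may be rescaled and exchanged. This gives three classes.
\end{itemize}
Altogether there are $7$ classes with $\lambda=0$ and $7$ with $\lambda\neq0$.

\smallskip
If $\lambda=0$, the $x_i$ generate the radical, which is thus a Hopf ideal.
Conversely, let the radical be a Hopf ideal. Then $S^2$ is the identity modulo
the radical, while $S^2(x_i)=-x_i$. So the $x_i$ lie in the radical, the
elements $\lambda_{ij}(1-g_ig_j)$ are nilpotent, and $\lambda=0$.
\end{proof}

\section{Exceptional Hopf algebras.}

In this section $p$ is an odd prime and $i\in\kk$ is a square root of $-1$.

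\subsection{}\label{Ep}
Let $B_p$ be the pointed Hopf algebra of dimension $4p$ generated by a
group-like element $g$ and an element $x$, with
$$g^{2p}=1,\qquad gx=-xg,\qquad x^2=1-g^2,\qquad
\Delta(x)=x\otimes1+g\otimes x .$$
Write $g=hz$, where $h=g^p$ has order $2$ and $z=g^{p+1}$ has order $p$.
The element $z$ is central and $1+z$ is invertible. Put $y=(1+z)^{-1}x$, so
that $y^2=(1-z)(1+z)^{-1}$. The eigenvalues of $z$ split the algebra $B_p$
into Sweedler's four-dimensional algebra and $p-1$ copies of $M_2(\kk)$.
In particular, the centre of $B_p$ is $\kk\langle z\rangle$.

\begin{definition}
$E_p$ is obtained by adjoining to $B_p$ an element $t$ with
$$th=ht,\qquad tz=z^{-1}t,\qquad ty=iyt,\qquad
t^2=\tfrac12\,h\,\bigl(z^{(p+1)/2}+z^{(p-1)/2}\bigr),$$
$$\Delta(t)=t\otimes t+yht\otimes yt,\qquad\eps(t)=1 .$$
\end{definition}

\begin{proposition}\label{exist}
$E_p=B_p\oplus B_pt$ is a Hopf algebra of dimension $8p$. The subcoalgebra
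$B_pt$ is a sum of $p$ simple coalgebras of dimension $4$, and $S^2(t)=zt$.
\end{proposition}

\begin{proof}
See the appendix.
\end{proof}

\begin{corollary}\label{neither}
$E_p$ has neither the Chevalley property nor the dual Chevalley property, and
it is not self-dual.
\end{corollary}

\begin{proof}
The coradical has dimension $6p$, which does not divide $8p$.
The direct factor of the algebra $E_p$ on which $z=1$ has dimension $8$, and
its semisimple quotient is $\kk[t]/(t^4-1)$. On the complementary factor $t$
permutes the $p-1$ matrix blocks of $B_p$ in pairs, so this factor is a
product of copies of $M_4(\kk)$. The semisimple quotient of $E_p$ thus has
dimension $8p-4$, which does not divide $8p$ either.
Finally, $|G(E_p)|=2p$ and $|G(E_p^*)|=4$.
\end{proof}

Note also that $S^4$ is the identity on $B_p$ and is multiplication by $z^2$
on $B_pt$. Hence $S^4\neq\id$, although $\Tr(S^4)=4p$. So the vanishing of the
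traces of non-trivial even powers of the antipode, proved in many cases by
Radford and Schneider \cite{RS}, does not hold in general.

\subsection{}
We now prove that $E_p$ is unique.

\begin{theorem}\label{8p}
Let $H$ be a non-semisimple Hopf algebra of dimension $8p$ which contains a
group-like element of order $p$. Then $H$ is pointed, or has the Chevalley
property, or is isomorphic to $E_p$.
\end{theorem}

\begin{proof}
Suppose that $H$ is not pointed.

\smallskip
{\it Step 1: the coalgebra.}
There are at least two orbits, so $8p\ge2rD_1\geq4r$ by Lemma \ref{count}.
Thus $r=p$ or $r=2p$.

Let $r=p$. There are no group-like elements of even order, so the pointed part
is semisimple. By Lemma \ref{split}, $I(1)$ has a factor $L$ with $d_L\ge2$.
Then Lemma \ref{count} gives $8p\ge4p+p(2d_L^2/\sigma_L+d_L)$.
This forces $d_L=2$ and $\sigma_L=4$, whereas $\sigma_L$ divides $p$.

So $r=2p$ and $D_1=2$. Lemma \ref{split} gives $H=B\oplus B'$ with
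$\dim B=4p$. The simple $B'$-comodules form a single orbit, and for such a
comodule $X$ we have $d_XD_X=2\sigma_X$. Here $\sigma_X$ divides both $2p$ and
$d_X^2$, and $2\leq d_X\le D_X$. The only solution is $\sigma_X=d_X=D_X=2$.
The same count applies to translations on the right.

By Proposition \ref{two}, $B=A(\kk G,\kk_{g,\chi},\lambda)$ with $G=G(H)$.
The element $g$ is central and has even order, so $G$ is cyclic.
Let $h\in G$ be the involution. Then $B'$ is the sum of the $p$ translates of
a simple coalgebra $C$ of dimension $4$, and $hC=C=Ch$.

The injective comodule $X\otimes X^*$ contains $1$ and $h$, so it equals
$I(1)\oplus I(h)$. Every tensor product of two simple $B'$-comodules is a
two-sided translate of it. Therefore $B'B'\subset B$, and the antipode axiom
gives $1\in B'B'$. Thus $H=B\oplus B'$ is a strongly $C_2$-graded algebra.

\smallskip
{\it Step 2: the case $\lambda=0$.}
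The radical of $B$ is $J=xB$. The ideal $B'JB'$ of $B$ is nilpotent, so it
lies in $J$. It follows that $B'J=JB'$. Hence $HxH=JH$ is a nilpotent Hopf
ideal. The quotient by it is strongly $C_2$-graded over $\kk G$, so it is
semisimple by Maschke's theorem. Thus $H$ has the Chevalley property.

From now on $\lambda\ne0$. Then $B=B_p$, and we use the notation of \ref{Ep}.

\smallskip
{\it Step 3: the bimodule $B'$.}
Write $1=\sum_jv_jw_j$ with $v_j,w_j\in B'$, and put $z'=\sum_jv_jzw_j$.
Then $bz=z'b$ for all $b\in B'$. This implies that $z'$ is central in $B$, so
$z'\in\kk\langle z\rangle$. Now $Cz$ is one of the summands $z^mC$ of $B'$,
and $\eps(z')=1$. Hence $z'=z^m$ for some $m\not\equiv0\pmod p$.

Let $u=(u_{jk})$ be a {\em multiplicative matrix} spanning $C$, that is,
$\Delta(u_{jk})=\sum_lu_{jl}\otimes u_{lk}$ and $\eps(u_{jk})=\delta_{jk}$.
The entries of $u,zu,\dots,z^{p-1}u$ form a basis of $B'$. So in the
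identities below we may compare coefficients of the powers of $z$.
Capital letters $M,N,P,Q$ will denote matrices over $\kk$.

The multiplicative matrices $hu$ and $uh$ also span $C$. Therefore
$$hu=PuP,\qquad uh=QuQ,\qquad P^2=Q^2=1,$$
where $P$ and $Q$ are determined up to sign. The block matrices
$$\begin{pmatrix}gu&xu\\0&u\end{pmatrix},\qquad
\begin{pmatrix}ug&ux\\0&u\end{pmatrix}$$
are multiplicative. They describe extensions of $B'$-comodules, and these
split. So there are $M,N$ with
$$xu=zPuPM-Mu,\qquad ux=z^mQuQN-Nu .$$

We have $h(xu)=zuM-MPuP$ and $x(hu)=zuPMP-PMuP$. Since $hx=-xh$, it follows
that $MP=-PM$. Then $x(xu)=M^2u-z^2uM^2$, and $x^2=1-z^2$ gives $M^2=1$.
In the same way, multiplication on the right gives $NQ=-QN$ and $N^2=1$.
In particular, none of the four matrices is scalar.

The terms without $z$ in $(xu)h=x(uh)$ give $MQ=QM$. Those in $(hu)x=h(ux)$
give $NP=PN$. Commuting non-scalar involutions in $M_2(\kk)$ agree up to sign,
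so we may take $Q=M$ and $P=N$. Now
\begin{align*}
(xu)x&=z^{m+1}NMu-zuNM-z^muMN+MNu,\\
x(ux)&=z^{m+1}MNu-zuNM-z^muMN+NMu .
\end{align*}
As $NM=-MN$, associativity forces $z^{m+1}=1$. We have obtained
\begin{equation}\label{bimod}
\begin{gathered}
uz=z^{-1}u,\qquad hu=NuN,\qquad uh=MuM,\\
xu=zNuNM-Mu,\qquad ux=z^{-1}MuMN-Nu .
\end{gathered}
\end{equation}
A pair of anticommuting involutions in $M_2(\kk)$ is unique up to conjugation,
and we are free to conjugate $u$. So (\ref{bimod}) determines $B'$ as a
coalgebra and a $B$-bimodule.

\smallskip
{\it Step 4: the product.}
Steps 1 and 3 apply to $E_p$ as well. We may therefore identify $H$ with $E_p$
as a coalgebra and a $B$-bimodule. It remains to compare the two products
$B'\times B'\to B$, which we write $ab$ and $a*b$.

Both induce bimodule isomorphisms $B'\otimes_BB'\to B$, because both gradings
are strong. Hence $a*b=c\,ab$ for an invertible $c$ in the centre of $B$.
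Both products are coalgebra maps, so $c$ is group-like, and
$c\in\langle z\rangle$. For $a,b,d\in B'$ associativity gives
$$c\,abd=(a*b)d=a(b*d)=a\,c\,bd=c^{-1}abd .$$
Thus $c^2=1$. Since $p$ is odd, $c=1$.
\end{proof}

\section{The injective hull of the unit.}

\subsection{}
We return to dimension $24$ and show that Lemma \ref{split} always applies.

\begin{theorem}\label{hull}
If $\dim H=24$, then all composition factors of $I(1)$ are one-dimensional.
\end{theorem}

\begin{proof}
Suppose that $I(1)$ has a factor $L$ with $d_L\ge2$. Then $H$ is not
semisimple. By Lemma \ref{count}, every orbit has weight at least
$r(d_L+2)$, and the orbit of $L$ has weight at least
$2d_L^2\,r/\sigma_L+rd_L$.

If $d_L\ge3$, the orbits of $1$ and $L$ have total weight at least $5+21$.
So $d_L=2$, and $24\ge8r$ gives $r\le3$. If $\sigma_L=1$, then
$24\ge4r+10r$, and $r=1$. Otherwise $\sigma_L=r=2$. We exclude the two cases
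in turn.

\smallskip
{\it Case $r=\sigma_L=2$.}
Let $G(H)=\{1,g\}$. The orbit of $L$ has weight at least $12$, and every other
orbit has weight at least $8$. So the only simple comodules are $1$, $g$ and
$L$, and $L$ is self-dual. Each of $1$ and $g$ occurs exactly once in the
socle of $L\otimes L$ and exactly once in its top.

Suppose that $L$ is a factor of $L\otimes L$. Then $1$ and $g$ have
multiplicity one and split off, so $L\otimes L=1\oplus g\oplus L$.
The coradical is then the Hopf subalgebra $\kk^{S_3}$, contrary to
Theorem \ref{chev}.

So $L\otimes L$ has four one-dimensional factors and is not semisimple.
Let $C$ be the coefficient coalgebra of $L$, and let $A$ be the Hopf
subalgebra it generates. Put $A_0=\sum_jC^{2j}$ and $A_1=\sum_jC^{2j+1}$.
The coalgebra $A_0$ is pointed, and the only simple comodule of $A_1$ is $L$.
Hence $A=A_0\oplus A_1$ is a grading, and $\dim A=2\dim A_0$.
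The pointed Hopf algebra $A_0$ is not semisimple, so $8$ divides $\dim A$.
Also $A\neq H$, because $I(1)$ is indecomposable and has factors of both
kinds. Thus $A$ has index $3$ and contains the coradical. By
Lemma \ref{index}, $3$ divides $r$, a contradiction.

\smallskip
{\it Case $r=1$.}
Each non-trivial factor of $I(1)$ contributes at least $10$ to (\ref{sum}).
Two different ones would give $D_1\ge6$ and a total of at least $26$.
So $L$ is the only one. The top of $I(1)$ is trivial, so $I(1)$ is self-dual,
and so is $L$. Consequently the spaces $\Hom(1,L\otimes L)$ and
$\Hom(L\otimes L,1)$ are one-dimensional. Since $1$ has no self-extensions,
$L\otimes L$ has a non-trivial factor.

Suppose that this factor $Y$ has dimension $3$. Then $L\otimes L=1\oplus Y$.
We have $3D_Y\le24-4-10$, so $Y$ is injective. Then $L\otimes Y$ is injective
of dimension $6$ and contains $L$. As $D_L\ge5$ and there are no injective
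comodules of dimension $1$, we get $D_L=6$. Now (\ref{sum}) gives
$24\ge4+12+9$, which is false.

So the factors of $L\otimes L$ are $1,1,L'$, with $\dim L'=2$.
The trivial comodule is not a direct summand, since its complement would have
$1$ as a subcomodule or as a quotient. Let $b:L\otimes L\to\kk$ be the
invariant form. It is non-degenerate, and its inverse is the invariant vector
$v\in L\otimes L$. We have $b(v)=0$ and $\ker b/\kk v\simeq L'$.
The extension $\ker b$ of $L'$ by $1$ does not split, for otherwise
$(L\otimes L)/L'$ would be a sum of two trivial comodules. So $L'$ occurs in
$I(1)$, and $L'\simeq L$.

Regard $L$ as a module over $H^*$. As $L\simeq L^{**}$, there is an invertible
linear map $\phi:L\to L$ which intertwines this action with its twist by
$S^2$. It is unique up to a scalar. We have $\Tr\,\phi=0$, because $\Tr\,\phi$
is the composite
$$1\to L\otimes L^*\to L^{**}\otimes L^*\to1$$
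and $1$ is not a summand of $L\otimes L^*$. The map $\phi\otimes\phi$ has the
same intertwining property on $L\otimes L$. Hence
$b\circ(\phi\otimes\phi)=cb$ for some $c\ne0$. Inverting the matrix of $b$, we
get $(\phi\otimes\phi)v=cv$. On $\ker b/\kk v\simeq L$ the map
$\phi\otimes\phi$ induces a multiple of $\phi$. Therefore
$$0=(\Tr\,\phi)^2=\Tr(\phi\otimes\phi)=c+0+c,$$
a contradiction.
\end{proof}

\section{Coinvariants and the classification.}

\subsection{}
Let $H$ be a non-semisimple Hopf algebra of dimension $24$. By
Theorem \ref{hull} and Lemma \ref{split}, we have a decomposition of
coalgebras $H=B\oplus B'$, where the pointed part $B$ is not semisimple.

The same holds for $H^*$. Let $\pi:H\to\overline H$ be dual to the inclusion
of the pointed part of $H^*$. Then there is a central idempotent $e\in H$ such
that $\pi$ maps $eH$ isomorphically onto $\overline H$. It acts as $1$ on the
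one-dimensional modules and as $0$ on all other simple modules.
In particular, $\overline H$ is a projective $H$-module.

\begin{lemma}\label{image}
If a Hopf subalgebra $A\subset H$ is not semisimple, neither is $\pi(A)$.
\end{lemma}

\begin{proof}
The $A$-module $\overline H$ is projective and has a trivial quotient.
If $\pi(A)$ is semisimple, this quotient splits off. Then the trivial
$A$-module is projective, and $A$ is semisimple.
\end{proof}

\begin{proposition}\label{eight}
If $\dim\overline H=8$, then $H$ has a group-like element of order $3$ or has
the dual Chevalley property.
\end{proposition}

\begin{proof}
Let $N$ be the algebra of coinvariants of $\pi$, as in \ref{known}.
It is a crossed module over $H$ of dimension $3$. For $n\in N$ we have
$\pi(n)=\eps(n)1$, and so $ne=\eps(n)e$. Tensoring with an
$\overline H$-module does not change the dimensions of composition factors.
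Hence $e_1\otimes\pi(e_2)=e\otimes1$, that is, $e\in N$.

If $N$ contains a group-like element $g\ne1$, then $N$ is free over
$\kk\langle g\rangle$, and $g$ has order $3$. Assume that it contains none.

We claim that $N\cap B=\kk1$. Otherwise the comodule $(N\cap B)/\kk1$ has a
one-dimensional subcomodule. This gives a non-zero $x\in N$ with
$\Delta(x)=x\otimes1+g\otimes x$ for some group-like $g$.
It is not a multiple of $1-g$, by our assumption. So $g$ and $x$ generate a
non-semisimple Hopf subalgebra. Since $\pi(x)=0$, its image is a group
algebra, contrary to Lemma \ref{image}. This proves the claim. Hence
$$N=\kk1\oplus Y,$$
where $Y=N\cap B'$ is a simple comodule of dimension $2$.

The multiplication $Y\otimes Y\to\kk1\oplus Y$ is a map of comodules.
We show that both of its components are non-zero.
\begin{itemize}
\item
Let $YY\subset\kk1$. Write $e=c1+y_0$ with $y_0\in Y$. The relation
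$ye=\eps(y)e$ gives $cy=\eps(y)y_0$ for all $y\in Y$. Since $\dim Y=2$, we get
$c=0$. Then $e=y_0\ne0$, so $\eps$ vanishes on $Y$. But $\eps(e)=1$.
\item
Let $YY\subset Y$. Then $Y$ is a proper ideal of $N$, and $HY\neq H$ by
freeness. But $\eps(y)1=S(y_1)y_2\in HY$ for $y\in Y$, and $\eps$ does not
vanish on a non-zero left coideal.
\end{itemize}
So $Y$ is self-dual and $Y\otimes Y=U\oplus Y$, where $U$ is a two-dimensional
$B$-comodule having $1$ both as a subcomodule and as a quotient.
As $1$ has no self-extensions and $Y$ is simple, $U=1\oplus w$ for a
group-like $w\neq1$. The stabilizer of $Y$, on either side, is then $\{1,w\}$.
Consequently the coefficient coalgebra $C$ of $Y$ generates the Hopf
subalgebra
$$K=\kk1\oplus\kk w\oplus C\simeq\kk^{S_3}.$$

Choose a group-like $g$ and a non-zero $x\in B$ with
$\Delta(x)=x\otimes1+g\otimes x$ and $gx=-xg$. We claim that $g\notin K$.
Suppose the contrary, and consider the crossed module $N/\kk1$, which is $Y$
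as a comodule. Since $K$ is commutative, (\ref{yd}) shows that $g$ acts on it
by a comodule endomorphism, hence by a scalar. It fixes the non-zero image of
the central element $e$, so it acts as the identity. Then $x$ acts as zero,
because $gx=-xg$. Now (\ref{yd}) for $a=x$ reads
$$xv_{-1}\otimes v_0=v_{-1}x\otimes v_0 .$$
So $x$ commutes with $C$, and hence with $g\in K$. This contradicts $gx=-xg$.

On the Hopf subalgebra generated by $K$ and $g$ we have $S^2=\id$. So it is
semisimple, and its dimension is $12$. By Lemma \ref{corad} it is the
coradical of $H$.
\end{proof}

\begin{proposition}\label{four}
The Hopf algebras $B$ and $\overline H$ cannot both have dimension $4$.
\end{proposition}

\begin{proof}
Suppose that they do. Then both are Sweedler's algebra, and $\pi$ is an
isomorphism on $B$ by Lemma \ref{image}. (Thus $H$ is a cross product of $B$
with a braided group of dimension $6$.) In particular, the unique non-trivial
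character $\gamma$ of $H$ is non-trivial on $B$.

We apply (\ref{sum}) to $H^*$, so that $L$ now runs over the simple
$H$-modules. Here $r=2$ and $D_1=2$, and the orbits with $d_L\ge2$ have total
weight $20$. Since $I(L)\subset L\otimes I(1)$, we have $D_L\in\{d_L,2d_L\}$.

The module $I(L)$ is projective over $B$. The algebra $B$ has two
indecomposable projective modules. They have dimension $2$ and are exchanged
by tensoring with $\gamma$. So $D_L$ is always even, and it is divisible by
$4$ if $\sigma_L=2$.

If $\sigma_L=2$, then $d_L$ is even, and the weight $d_LD_L$ is divisible by
$8$. If $\sigma_L=1$ and $d_L$ is even, the weight $2d_LD_L$ is divisible by
$8$ too. If $\sigma_L=1$ and $d_L\geq3$ is odd, then $D_L=2d_L$ and the weight
is at least $36$, which is too large. Hence $8$ divides $20$, a contradiction.
\end{proof}

\subsection{}
We can now put the results together.

\begin{theorem}\label{main}
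Up to isomorphism there are exactly $45$ non-semisimple Hopf algebras of
dimension $24$ over $\kk$:
\begin{itemize}
\item the $21$ cross products $\bigwedge V\rtimes K$ of Theorem \ref{chev};
\item the $11$ liftings $A(K,V,\lambda)$ with $\lambda\neq0$ of that theorem;
\item the $11$ duals of these liftings;
\item $E_3$ and $E_3^*$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{chev}, the first family consists of the Hopf algebras with
both Chevalley properties, the second of those with the dual Chevalley
property only, and the third of those with the Chevalley property only.
By Corollary \ref{neither}, $E_3$ and $E_3^*$ are non-isomorphic and have
neither property.

Let $H$ have neither property. If $H$ or $H^*$ has a group-like element of
order $3$, then Theorem \ref{8p} shows that $H$ is $E_3$ or $E_3^*$.
Suppose that neither of them has one. The pointed parts of $H$ and $H^*$ are
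proper and non-semisimple, so their dimensions lie in $\{4,8,12\}$.
A pointed part of dimension $12$ would have a group of order $2$ or $4$, which
is impossible by (\ref{primes}). Dimension $8$ is excluded by
Proposition \ref{eight}, applied to $H$ and to $H^*$. So both dimensions are
$4$, contrary to Proposition \ref{four}.
\end{proof}

\begin{corollary}
The least dimension in which there are infinitely many isomorphism classes of
Hopf algebras over $\kk$ is $32$.
\end{corollary}

\begin{proof}
In each dimension there are finitely many semisimple Hopf algebras \cite{St}.
Below $32$ the non-semisimple ones form finite lists, by Theorem \ref{main} in
dimension $24$ and by the results collected in \cite{BG} in the other
dimensions. Infinite families of dimension $32$ are given in \cite{G2}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{exist}.}

\subsection{}
{\it The algebra.}
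The formulas $\varphi(h)=h$, $\varphi(z)=z^{-1}$, $\varphi(y)=iy$ define an
automorphism of the algebra $B_p$, since $(1-z)(1+z)^{-1}$ changes sign when
$z$ is inverted. We have $\varphi(x)=iz^{-1}x$. Put $k=(p+1)/2$ and
$$c=\tfrac12(z^k+z^{-k})=\tfrac12z^{-k}(1+z).$$
This element is central in $B_p$ and invertible. So $\varphi^2$ is conjugation
by $hc$, and $\varphi(hc)=hc$. The relations $tb=\varphi(b)t$ and $t^2=hc$
therefore define an associative algebra $B_p\oplus B_pt$ of dimension $8p$.
The counit of $B_p$ extends to it by $\eps(t)=1$.

\subsection{}
{\it The comultiplication.}
Put $W=yh\otimes y$, so that $\Delta(t)=(1+W)(t\otimes t)$. The element $W$
commutes with $h\otimes h$ and with $z\otimes z$. Hence $\Delta$ respects
$th=ht$ and $tz=z^{-1}t$.

Using $x=(1+z)y$ and $xy=yx=1-z$, we compute
\begin{align*}
\Delta(x)(1+W)
&=x\otimes1+hz\otimes x+(1-z)h\otimes y-zy\otimes(1-z),\\
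(1+W)(x\otimes z+h\otimes x)
&=x\otimes z+h\otimes x-(1-z)h\otimes zy+y\otimes(1-z).
\end{align*}
The two right-hand sides simplify to the same expression:
\begin{equation}\label{key}
\Delta(x)(1+W)=(1+z\otimes z)(y\otimes1+h\otimes y)
=(1+W)(x\otimes z+h\otimes x).
\end{equation}
On the other hand,
$$(\varphi\otimes\varphi)\Delta(x)=i(z\otimes z)^{-1}(x\otimes z+h\otimes x),
\qquad\Delta(\varphi(x))=i(z\otimes z)^{-1}\Delta(x).$$
So (\ref{key}) gives $\Delta(t)\Delta(x)=\Delta(\varphi(x))\Delta(t)$.

Finally, $(\varphi\otimes\varphi)W=-W$ and $W^2=-y^2\otimes y^2$. Hence
$$\Delta(t)^2=(1+y^2\otimes y^2)(hc\otimes hc)
=\frac{2(1+z\otimes z)}{(1+z)\otimes(1+z)}\,(hc\otimes hc)=\Delta(hc).$$
Thus $\Delta$ is an algebra map.

\subsection{}
{\it Coassociativity and the antipode.}
Dividing (\ref{key}) by $\Delta(1+z)$, we obtain
$\Delta(yt)=yt\otimes t+ht\otimes yt$. Multiply this formula and the formula
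for $\Delta(t)$ by $h\otimes h$. The four identities together say that
$$u=\begin{pmatrix}t&yht\\yt&ht\end{pmatrix}
=\begin{pmatrix}1&y\\y&1\end{pmatrix}\begin{pmatrix}1&0\\0&h\end{pmatrix}t$$
is a multiplicative matrix. So $E_p$ is a bialgebra. The entries of the
matrices $z^ju$, $0\le j<p$, form a basis of $B_pt$, which is thus a sum of
$p$ simple coalgebras.

The element $1-y^2=2z(1+z)^{-1}$ is invertible. Hence each $z^ju$ is
invertible in $M_2(E_p)$. The identity map is therefore convolution invertible
on every summand of the coalgebra $E_p$, and $E_p$ is a Hopf algebra.
The first entry of $u^{-1}$ is
$$S(t)=\tfrac12\,t^{-1}(1+z^{-1})=hz^kt .$$
It follows that $S^2(t)=hz^kt\,hz^{-k}=zt$.

\end{document}
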